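\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{exttheorem}{Theorem}
\renewcommand{\theexttheorem}{\Alph{exttheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{probl}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbE{\mathbb{E}}
\newcommand\bbP{\mathbb{P}}
\newcommand\bbF{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cX{\mathcal{X}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\tr{tr}

\begin{document}
\title{Which lacunarity conditions imply rigidity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
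An orthonormal system is called rigid in $L_p$ if its first $N$ functions cannot be approximated with a small error by a linear space of dimension much smaller than $N$. Malykhin proved that $S_{p'}$-systems are rigid in $L_p$ for $1<p<2$, and asked how far one can depart from independence without losing rigidity in $L_1$. We solve this problem in the scale of lacunarity conditions. If the $S_q$-constants of a system are $O(\sqrt q)$, then it is rigid in $L_1$, and even in measure. On the other hand, for every $\omega(q)\uparrow\infty$ there is a $\pm1$-valued orthonormal system with $S_q$-constants $O(\omega(q)\sqrt q)$ whose first $N$ functions are $o(1)$-approximated in $L_1$ by a space of dimension $o(N)$. For $1<p<2$ we show that the $S_q$ property implies rigidity in $L_p$ if and only if $q\ge p'$, and we find the order of the least possible Kolmogorov width in terms of the $S_{p'}$-constant.
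\end{abstract}

\maketitle

\section{Introduction}

Many theorems about series of independent functions stay true when independence is replaced by an inequality of Khintchine type. This observation lies behind the theory of lacunary systems and of $\Lambda(q)$-sets; see \cite{Gap,KS,Rud,Bour}. Here we find out to what extent it applies to one more feature of independent functions, namely, that they admit no good approximation by linear spaces of low dimension.

We begin with the definitions. The Kolmogorov $n$-width of a subset $W$ of a normed space $X$ is
$$
d_n(W,X):=\inf_{\dim V\le n}\ \sup_{f\in W}\ \inf_{v\in V}\|f-v\|_X,
$$
where $V$ runs over linear subspaces of $X$ and $n\ge0$ need not be an integer. An orthonormal system (an ONS) $F=(f_k)_{k=1}^\infty$ on $[0,1]$ is {\it rigid} in $X$ if for some $\gamma>0$
$$
d_{\gamma N}(\{f_1,\dots,f_N\},X)\ge\gamma,\qquad N=1,2,\dots
$$
At the other extreme, we call $F$ {\it well approximable} in $X$ if
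$$
\lim_{N\to\infty}d_{n(N)}(\{f_1,\dots,f_N\},X)=0\quad\text{for some }n(N)=o(N).
$$
For a finite or infinite ONS $F$ and $2\le q<\infty$, let $K_q(F)$ be the least constant in the inequality
$$
\Big\|\sum_k t_kf_k\Big\|_q\le K_q(F)\Big(\sum_k t_k^2\Big)^{1/2}.
$$
If $K_q(F)<\infty$, then $F$ is called an {\it $S_q$-system}, or a lacunary system of order $q$. An ONS whose functions take only the values $\pm1$ will be called a {\it sign system}. As usual, $1/p+1/p'=1$.

Every ONS is rigid in $L_2$. In $L_p$ with $p<2$ this fails for the Walsh system \cite{M22} and for the trigonometric system \cite{Sin,M26}. Malykhin \cite{M24} showed that lacunarity of a sufficiently high order restores rigidity. We quote his result with the constant given by \cite[Lemma 2.1]{AM}.

\begin{exttheorem}\label{th_A}
Let $1<p<2$ and let $F=\{f_1,\dots,f_N\}$ be an ONS. Then
$$
d_n(F,L_p)\ge K_{p'}(F)^{-1}(1-n/N)^{1/2},\qquad n\le N.
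$$
\end{exttheorem}

The space $L_1$ is not covered by this theorem. Independent functions are rigid in $L_1$ \cite{M24} (for related results see \cite{MR,AM}), and so are Sidon sets of characters \cite[Theorem 1.2]{M26}. The problem of finding less restrictive conditions for rigidity in $L_1$ was posed in \cite[\S6]{M24}, and it is stated as open in \cite{M26}. In view of Theorem~\ref{th_A}, the first candidates are the lacunarity conditions: the $S_q$ property for some large $q$, the $S_q$ property for all $q$, or a bound on the growth of $K_q(F)$ as $q\to\infty$.

The known approximation theorems rule out only small $q$. By Bourgain's theorem \cite{Bour}, among the first $N$ Walsh functions there are about $N^{2/q}$ functions with a bounded $S_q$-constant, and this order is maximal. By \cite{M22}, all $N$ functions can be approximated in $L_p$ by a space of dimension $N^{1-\delta}$. So the $S_q$ property does not imply rigidity when $q$ is close to $2$. However, approximation of all $N$ functions requires dimension at least $cN^{p/2}$ \cite[Theorem 1.1]{M26}. Hence this argument cannot get past $q=4/p$, which is less than $p'$ for every $p<2$.

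Our main result decides, for all $1\le p<2$, which lacunarity conditions are sufficient.

\begin{theor}\label{th_main}
Let $1\le p<2$ and let $\omega\colon[2,p')\to[1,\infty)$ be non-decreasing. Consider the orthonormal systems $F$ such that
\begin{equation}\label{class}
K_q(F)\le2\omega(q)\sqrt q,\qquad 2\le q<p'.
\end{equation}

(i) If $\omega$ is bounded, then all these systems are rigid in $L_p$.

(ii) If $\omega$ is unbounded, then some sign system satisfying \eqref{class} is well approximable in $L_p$.
\end{theor}

Thus the exponent $p'$ in Theorem~\ref{th_A} cannot be lowered, even for uniformly bounded systems. A sign system may be lacunary of all orders and still fail to be rigid in $L_1$. The borderline in $L_1$ is the growth $\sqrt q$, which is that of the Rademacher system. For systems with this growth we prove more than is claimed in (i).

\begin{theor}\label{th_subg}
For any $K\ge1$ and $\eps\in(0,1)$ there is $c=c(K,\eps)>0$ with the following property. Let $F=\{f_1,\dots,f_N\}$ be an ONS with $K_q(F)\le K\sqrt q$ for all $q\ge2$. If measurable functions $v_1,\dots,v_N$ span a space of dimension at most $(1-\eps)N$, then
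$$
\frac1N\sum_{k=1}^N\bbP\{|f_k-v_k|>c\}\ge c.
$$
In particular, $d_{(1-\eps)N}(F,L_1)\ge c^2$.
\end{theor}

For $p>1$ the borderline case admits a two-sided estimate.

\begin{theor}\label{th_sharp}
Let $1<p<2$, $K\ge2\sqrt{p'}$ and $0<\gamma\le1/2$. Then
$$
\frac14\min\Big\{1,\frac1{K\sqrt\gamma}\Big\}\le\inf_F d_{\gamma|F|}(F,L_p)\le\min\Big\{1,\frac{4\sqrt{p'}}{K\sqrt\gamma}\Big\},
$$
where the infimum is taken over all finite sign systems with $K_{p'}(F)\le K$.
\end{theor}

Finally, if only one exponent $q<p'$ is prescribed, then a power of $N$ can be saved both in the dimension and in the error.

\begin{theor}\label{th_power}
Let $1\le p<2<q<p'$. There are $\delta>0$ and $C>0$, depending only on $p$ and $q$, such that for every $N$ there is a sign system $F$ of $N$ functions with
$$
K_q(F)\le C\qquad\text{and}\qquad d_{CN^{1-\delta}}(F,L_p)\le N^{-\delta}.
$$
\end{theor}

All the upper estimates come from one construction. We take $D$ orthonormal bases of a Euclidean space and $D$ random vectors. The $a$-th vector has coordinates $\pm1$ in the $a$-th basis and is sparse in each of the other bases. In any given basis the $D-1$ sparse vectors are supported on the same random set, so their sum is small in $L_1$. The sum of all $D$ vectors therefore approximates $D$ sign vectors at once, and the dimension drops by a factor of $D$. We spend part of this gain on passing to a subsystem, and show that the subsystem has nearly Gaussian moments.

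Section~\ref{sec_prelim} collects notation and auxiliary facts. In Section~\ref{sec_main} we prove the lower estimates, describe the construction, and deduce the upper estimates together with a criterion for Orlicz spaces. We also state there two problems that our method leaves open.

\section{Preliminaries}\label{sec_prelim}

\subsection{Function spaces}

All functions are real-valued. We write $\bbP$ and $\bbE$ for the measure and the integral on a probability space, and $\chi_S$ for the indicator of a set $S$. Our examples are defined on finite probability spaces or on countable products of such spaces. Each of these spaces is the image of $[0,1]$ under a measure-preserving map, so the examples may be regarded as systems on $[0,1]$.

For symmetric spaces we refer to \cite{KPS}. Recall that the norm of $f$ in such a space $X$ is monotone in $|f|$ and depends only on the distribution of $|f|$. The fundamental function of $X$ is $\phi_X(t):=\|\chi_{[0,t]}\|_X$.

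\subsection{Approximation of finite systems}

The standard inner product, norm and basis vectors of $\bbR^N$ are denoted by $\langle\cdot,\cdot\rangle$, $|\cdot|$ and $e_k$. We say that a system $\{f_1,\dots,f_N\}$ is {\it $\eps$-approximable} in $X$ if there are functions $v_1,\dots,v_N$ on the same probability space that span a space of dimension at most $\eps N$ and satisfy $\|f_k-v_k\|_X\le\eps$ for all $k$.

Following \cite{M24}, we regard a finite system as a random vector $f=(f_1,\dots,f_N)$. If $v_1,\dots,v_N$ span a space of dimension $n$, then the vector $v=(v_1,\dots,v_N)$ belongs almost surely to a fixed $n$-dimensional subspace $V\subset\bbR^N$. Let $Q$ be the orthogonal projection onto $V^\perp$. For an orthonormal system we then have
\begin{equation}\label{proj}
Q(f-v)=Qf,\qquad \bbE|Qf|^2=\tr Q=N-n.
\end{equation}

\subsection{Conditionally Rademacher systems}

We call a sign system $F=(f_k)$ {\it conditionally Rademacher} if $f_k=\zeta_kr_{\nu_k}$, where the signs $\zeta_k$ and the indices $\nu_k$ are measurable with respect to some $\sigma$-algebra $\cA$, and $(r_i)$ is a family of independent symmetric signs that is independent of $\cA$. For such a system put
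$$
\sigma^2(t):=\bbE\Big[\Big(\sum_kt_kf_k\Big)^2\,\Big|\,\cA\Big],\qquad
\kappa_q(F):=\sup_{|t|=1}\|\sigma^2(t)\|_{q/2}.
$$
Khintchine's inequality, applied conditionally on $\cA$, gives
\begin{equation}\label{khin}
K_q(F)^2\le q\,\kappa_q(F),\qquad q\ge2.
\end{equation}

The next lemma reduces the construction of infinite systems to that of finite ones.

\begin{lemma}\label{lem_glue}
Let $X$ be a symmetric space. For $j=1,2,\dots$ let $F_j$ be a finite conditionally Rademacher system on a finite probability space, and suppose that $F_j$ is $2^{-j}$-approximable in $X$. Then there is an infinite sign system $F$ that is well approximable in $X$ and satisfies
$$
K_q(F)^2\le q\sup_j\kappa_q(F_j),\qquad q\ge2.
$$
\end{lemma}

\begin{proof}
Let $F$ consist of several copies of $F_1$, followed by several copies of $F_2$, and so on, all copies being independent. This system is conditionally Rademacher, and $\sigma^2(t)$ is the sum of the corresponding quantities for the separate copies. By the triangle inequality in $L_{q/2}$, we have $\kappa_q(F)\le\sup_j\kappa_q(F_j)$, and \eqref{khin} applies.

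Denote by $N_j$ the total number of functions in the copies of $F_1,\dots,F_j$, with $N_0=0$. We choose the numbers of copies one after another so that $N_j\ge2^j(N_{j-1}+|F_{j+1}|)$. Let $N_j\le N<N_{j+1}$. We include in the approximating space the first $N_{j-1}$ functions and the functions of the last, incomplete, copy of $F_{j+1}$. This takes at most $2^{-j}N$ dimensions. The other functions among $f_1,\dots,f_N$ form complete copies of $F_j$ and $F_{j+1}$, and they are approximated within $2^{-j}$ by a space of dimension at most $2^{-j}N$. Hence $d_{2^{1-j}N}(\{f_1,\dots,f_N\},X)\le2^{-j}$.
\end{proof}

\subsection{Selection of lacunary subsystems}

We will use Talagrand's extension \cite[Theorem 1.2]{Tal} of Bourgain's theorem, for the $2$-smooth space $L_q$. It is needed only for Theorem~\ref{th_power}.

\begin{exttheorem}\label{th_B}
Let $2<q<\infty$ and $\eta>0$. Every ONS $F$ of $N$ functions with $\|f_k\|_q\le1$ contains a subsystem $F'$ such that
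$$
|F'|\ge\big\lfloor N^{1-\eta}K_q(F)^{-2}\big\rfloor\qquad\text{and}\qquad K_q(F')\le C(q,\eta).
$$
\end{exttheorem}

\section{Main results}\label{sec_main}

\subsection{Conditions that imply rigidity}

\begin{proof}[Proof of Theorem~\ref{th_subg}]
Let $Q$ be the projection from \eqref{proj}, so that $\tr Q\ge\eps N$. Expanding $Qf$ in an orthonormal basis of the range of $Q$ and using $K_4(F)\le2K$, we get $\big\||Qf|^2\big\|_2\le4K^2\tr Q$. By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
\bbP\{|Qf|^2\ge\eps N/2\}\ge2\alpha,\qquad\text{where }\alpha:=(128K^4)^{-1}.
\end{equation}
Moreover, for every unit vector $u\in\bbR^N$ and every $\lambda>0$,
\begin{equation}\label{tail}
\bbP\{|\langle f,u\rangle|\ge\lambda\}\le\exp\big(2-\lambda^2/(eK)^2\big).
\end{equation}
Indeed, if $q:=\lambda^2/(eK)^2\ge2$, this follows from Markov's inequality for the $q$-th moment, and otherwise it is trivial.

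Put $\beta:=\eps/(32e^2K^2)$ and fix $\delta=\delta(K,\eps)>0$ so small that
$$
\delta\le\sqrt\eps/5,\qquad\delta\ln(5e/\delta)\le\beta,\qquad e^{2-\beta/\delta}\le\alpha.
$$
Consider the random set $I:=\{k\colon|f_k-v_k|>\delta\}$ and the event
$$
\mathcal E:=\{|Qf|^2\ge\eps N/2,\ |I|\le\delta N\}.
$$
We claim that $\bbP(\mathcal E)\le\alpha$.

For $S\subset\{1,\dots,N\}$ let $W_S$ be the span of the vectors $Qe_k$, $k\in S$. The vector $Qf=Q(f-v)$ lies within distance $\delta\sqrt N$ of $W_I$. The vectors $f$ and $Qf$ have the same orthogonal projection onto $W_I$. Hence on $\mathcal E$ the length of this projection is at least
$$
\sqrt{\eps N/2}-\delta\sqrt N\ge\sqrt{\eps N}/2.
$$
If $N<1/\delta$, this is impossible, since $I$ is then empty on $\mathcal E$. Let $N\ge1/\delta$. For each non-empty $S$ with $|S|\le\delta N$ take a $1/2$-net of the unit sphere of $W_S$ with at most $5^{\delta N}$ points. Altogether we get at most $(5e/\delta)^{\delta N}\le e^{\beta N}$ unit vectors, and on $\mathcal E$ one of them satisfies $|\langle f,u\rangle|\ge\sqrt{\eps N}/4$. By \eqref{tail},
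$$
\bbP(\mathcal E)\le e^{\beta N}e^{2-2\beta N}\le e^{2-\beta/\delta}\le\alpha.
$$

Together with \eqref{PZ} this gives $\bbP\{|I|>\delta N\}\ge\alpha$. Therefore $\bbE|I|\ge\alpha\delta N$, and the theorem holds with $c=\alpha\delta$.
\end{proof}

\begin{remark}
The proof works for complex systems too, with nets of size $5^{2\delta N}$. By Rudin's inequality \cite{Rud}, Sidon sets of characters satisfy $K_q=O(\sqrt q)$. So their rigidity in $L_1$, proved in \cite{M26} by means of interpolating measures, extends to approximation in measure.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th_main}\,(i)]
For $p=1$ apply Theorem~\ref{th_subg}. For $p>1$ let $q\uparrow p'$ in \eqref{class}. We get $K_{p'}(F)<\infty$, and Theorem~\ref{th_A} applies.
\end{proof}

For sign systems, the duality argument behind Theorem~\ref{th_A} gives a better estimate when $n/N$ is small.

\begin{proposition}\label{prop_lower}
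Let $1<p<2$ and let $F$ be a sign system of $N$ functions. Then
$$
d_n(F,L_p)\ge\frac{1-n/N}{1+K_{p'}(F)\sqrt{n/N}},\qquad n\le N.
$$
\end{proposition}

\begin{proof}
Suppose that $v_1,\dots,v_N$ span a space of dimension at most $n$ and that $\|f_k-v_k\|_p\le\rho$ for all $k$. Take $Q$ from \eqref{proj} and put $P:=\mathrm{Id}-Q$. Then $\sum_k|Pe_k|^2=\tr P\le n$. The $k$-th coordinate of $Qf$ equals $f_k-\langle f,Pe_k\rangle$, so its $L_{p'}$-norm is at most $1+K_{p'}(F)|Pe_k|$. By \eqref{proj} and H\"older's inequality,
\begin{align*}
N-n\le\bbE\langle f-v,Qf\rangle&\le\rho\sum_{k=1}^N\big(1+K_{p'}(F)|Pe_k|\big)\\
&\le\rho\big(N+K_{p'}(F)\sqrt{Nn}\big).\qedhere
\end{align*}
\end{proof}

\subsection{The basic construction}

In the next proposition $D$ is the number of bases, $1/s$ is the density of the errors, and $1/B$ is roughly the proportion of functions that we keep. The parameter $m$ will always be chosen last.

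\begin{proposition}\label{prop_basic}
Let $D\ge2$ be an integer, and let $s\ge2$ and $B\ge1$ be powers of two. Put $M:=D^2Bs+2s^D$. For every integer $m$ with $2^m\ge\max\{s,B\}$ there are a conditionally Rademacher system $F=\{f_1,\dots,f_N\}$ and functions $v_1,\dots,v_N$ on a finite probability space with the following properties.

(a) The functions $v_k$ span a space of dimension at most $NB/D$.

(b) For all $k$, all $1\le p\le2$ and all $\lambda\ge0$,
\begin{gather}
\|f_k-v_k\|_p\le D^{1/2}s^{1/2-1/p},\label{err_p}\\
\bbP\{|f_k-v_k|>\lambda\sqrt{Ds}\}\le s^{-1}\min\{1,2e^{-\lambda^2/2}\}.\label{err_tail}
\end{gather}

(c) For all $q\ge2$,
\begin{equation}\label{kappa}
\kappa_q(F)\le1+2B^{-1}s^{1-2/q}+M2^{-m/q}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: the operators.}
Let $G:=\bbF_2^m$, with the standard bilinear form $\xi\cdot\eta$, and let $\cX:=G^D$. Points of $\cX$ are written as $x=(x_1,\dots,x_D)$, and the letters $a,b,c$ denote elements of $\{1,\dots,D\}$. For $\xi\in G$ let $\xi^{(b)}\in\cX$ have $b$-th component $\xi$ and all other components zero.

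On the Euclidean space $\bbR^{\cX}$ consider the shifts $(T_uz)(x):=z(x+u)$, $u\in\cX$, and the Walsh--Hadamard transforms in the separate variables,
$$
(H_bz)(x):=2^{-m/2}\sum_{\xi\in G}(-1)^{\xi\cdot x_b}z(x_1,\dots,x_{b-1},\xi,x_{b+1},\dots,x_D).
$$
The $H_b$ are commuting symmetric orthogonal operators, so $H_b^2=\mathrm{Id}$. The operator $H_b$ commutes with $T_u$ if $u_b=0$, and $H_bT_{\xi^{(b)}}H_b$ is multiplication by $(-1)^{\xi\cdot x_b}$.

Choose the following objects independently and uniformly at random: vectors $\lambda_b\in G$; matrices $A_{bc}\in\bbF_2^{m\times m}$ for $b<c$; and linear subspaces $L_b\subset G$ with $|L_b|=s$. Let $\cA$ be the $\sigma$-algebra they generate. Put $A_{cb}:=A_{bc}^{\mathsf T}$ and
$$
\psi(x):=\sum_b\lambda_b\cdot x_b+\sum_{b<c}x_b\cdot A_{bc}x_c,\qquad
\ell_b(x):=\lambda_b+\sum_{c\ne b}A_{bc}x_c.
$$
Then $\psi(x)=x_b\cdot\ell_b(x)+\psi_b(x)$, where neither $\ell_b$ nor $\psi_b$ depends on $x_b$. Let $J$ be multiplication by $(-1)^\psi$, and let $\Pi_b:=H_bJH_b$. Fixing all the variables except $x_b$, we see that
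\begin{equation}\label{perm}
(\Pi_bz)(x)=(-1)^{\psi_b(x)}z\big(x+\ell_b(x)^{(b)}\big).
\end{equation}
So $\Pi_b$ is a symmetric signed permutation matrix.

Next, put
$$
C_b:=\sum_{\xi\in L_b}T_{\xi^{(b)}},\qquad w_b(x):=s\,\chi_{L_b^\perp}\big(x_b+\ell_b(x)\big).
$$
The operator $H_bC_bH_b$ is multiplication by $s\chi_{L_b^\perp}(x_b)$. By \eqref{perm},
\begin{equation}\label{diag}
H_bJC_bJH_b=\Pi_b(H_bC_bH_b)\Pi_b\quad\text{is multiplication by }w_b.
\end{equation}
Since $\lambda_b$ is uniform and $L_b^\perp$ has index $s$ in $G$, for each $x$ we have
\begin{equation}\label{w_law}
\bbP\{w_b(x)=s\}=1/s,\qquad\bbP\{w_b(x)=0\}=1-1/s.
\end{equation}

\smallskip
{\it Step 2: the functions and their approximation.}
Let
$$
L^a:=\{u\in\cX\colon u_a=0,\ u_b\in L_b\text{ for }b\ne a\},\qquad
C^a:=\sum_{u\in L^a}T_u=\prod_{b\ne a}C_b.
$$
Take independent symmetric signs $r_{a,x}$, $x\in\cX$, that are independent of $\cA$. Put $\theta_a(x):=r_{a,y}$, where $y$ is the first element of the coset $x+L^a$ in some fixed ordering of $\cX$. Conditionally on $\cA$, the vectors $\theta_1,\dots,\theta_D$ are independent and have mean zero, and $\theta_a$ has covariance matrix $C^a$. Define random vectors in $\bbR^{\cX}$ by
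$$
f_a:=\Pi_a\theta_a,\qquad g_a:=H_af_a=JH_a\theta_a,\qquad g:=\sum_ag_a,\qquad v_b:=H_bg.
$$
By \eqref{perm}, each coordinate $f_a(x)$ has the form $\zeta r_\nu$ with $\cA$-measurable $\zeta$ and $\nu$.

Since $H_a$ commutes with $C^a$, the conditional covariance matrix of $g_a$ is $JC^aJ$. For $u\ne0$, averaging over $\lambda_1,\dots,\lambda_D$ gives $\bbE(-1)^{\psi(x)+\psi(x+u)}=0$, that is, $\bbE JT_uJ=0$. Hence $\bbE JC^aJ=\mathrm{Id}$. So $g_a$, and with it $f_a$, has identity covariance matrix. Coordinates of $f_a$ and $f_b$ are uncorrelated for $a\ne b$. Thus the $D|\cX|$ random variables $f_a(x)$ form a conditionally Rademacher sign system.

We approximate $f_b(x)$ by $v_b(x)$. All the $v_b(x)$ lie in the span of the $|\cX|$ random variables $g(y)$, and
$$
v_b-f_b=\sum_{a\ne b}H_bg_a.
$$
For $a\ne b$ the conditional covariance matrix of $H_bg_a$ equals
$$
H_bJC^aJH_b=\Pi_b\Big((H_bC_bH_b)\prod_{c\ne a,b}C_c\Big)\Pi_b.
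$$
Here $H_bC_bH_b$ is a diagonal matrix, and all diagonal entries of $\prod_{c\ne a,b}C_c$ equal $1$. So the covariance matrix has the same diagonal as the matrix in \eqref{diag}, namely $w_b$. Note that this diagonal does not depend on $a$.

It follows that, conditionally on $\cA$, the error $v_b(x)-f_b(x)$ is a linear combination of independent symmetric signs with variance $(D-1)w_b(x)$. By \eqref{w_law}, this variance vanishes outside an event of probability $1/s$, and on that event it is less than $Ds$. This gives \eqref{err_p} by Jensen's inequality and \eqref{err_tail} by Hoeffding's inequality.

\smallskip
{\it Step 3: the subsystem.}
We need index sets with small Fourier coefficients, and we obtain them from the standard bent functions of Maiorana--McFarland type. Identify $G$, as a linear space, with the field of $2^m$ elements, and write $*$ for the field multiplication. Fix a subspace $G_0\subset G$ of index $B$ and put
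$$
S_a:=\Big\{x\in\cX\colon x_a*\sum_{b\ne a}x_b\in G_0\Big\},\qquad
F:=\{f_a(x)\colon1\le a\le D,\ x\in S_a\}.
$$
Multiplication by a fixed element of the field is either zero or a bijection, so $|S_a|\ge|\cX|/B$. Thus $N=|F|\ge D|\cX|/B$, and both (a) and (b) are proved.

From now on $a$ is fixed. For $b\ne a$ and $x\in\cX$ put $h_{b,x}:=H_aH_be_x$. This vector is supported on the ``plane'' $\{y\colon y_c=x_c\text{ for }c\ne a,b\}$, where it equals $2^{-m}(-1)^{x_a\cdot y_a+x_b\cdot y_b}$. Let $\Gamma$ be the Gram matrix of the vectors $\chi_{S_a}h_{b,x}$. We claim that
\begin{equation}\label{gram}
\text{every entry of }\Gamma-B^{-1}\mathrm{Id}\text{ has modulus at most }2^{-m}.
\end{equation}
Two different planes have at most $2^m$ common points, which proves \eqref{gram} for vectors supported on different planes. For two vectors supported on the same plane we use the expansion
$$
\chi_{S_a}(y)=\frac1B\sum_{\alpha\in G_0^\perp}(-1)^{\alpha\cdot(y_a*(y_b+\xi))},
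$$
where $\xi=\sum_{c\ne a,b}y_c$ is constant on the plane. The term $\alpha=0$ contributes the corresponding entry of $B^{-1}\mathrm{Id}$. For $\alpha\ne0$ the bilinear form $\alpha\cdot(y_a*y_b)$ is non-degenerate. So for any $\eta,\eta'\in G$ the inner sum in
$$
\sum_{y_b}\sum_{y_a}(-1)^{\alpha\cdot(y_a*(y_b+\xi))+\eta\cdot y_a+\eta'\cdot y_b}
$$
is non-zero for exactly one $y_b$, and the double sum equals $\pm2^m$. Each of the $B-1$ terms with $\alpha\ne0$ therefore contributes $\pm B^{-1}2^{-m}$. This proves \eqref{gram}.

\smallskip
{\it Step 4: splitting the conditional variance.}
The conditional variance of a linear combination of functions from $F$ is the sum of the contributions of the separate values of $a$. By the triangle inequality in $L_{q/2}$, it suffices to prove (c) for combinations $\langle t,f_a\rangle$, where $t$ is a unit vector supported on $S_a$. Fix such a vector and put $z:=H_at$. Then $\langle t,f_a\rangle=\langle z,g_a\rangle$, whence
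$$
\sigma^2(t)=\langle z,JC^aJz\rangle=\sum_{u\in L^a}\Psi(u),\qquad\Psi(u):=\langle Jz,T_uJz\rangle.
$$
Clearly, $\Psi(0)=1$ and $|\Psi(u)|\le1$. For $b\ne a$ put
$$
\mu_b(x):=(H_bz)(x)^2=\langle t,\chi_{S_a}h_{b,x}\rangle^2.
$$
These numbers are not random, and $\sum_x\mu_b(x)=1$. By \eqref{diag},
$$
\sum_{\xi\in L_b\setminus\{0\}}\Psi(\xi^{(b)})=\langle z,JC_bJz\rangle-1=\sum_x\mu_b(x)\big(w_b(x)-1\big).
$$
Let $U$ be the set of all $u\in\cX$ with at least two non-zero components. Put $\tau:=DB2^{-m}$ and $\Lambda:=\{(b,x)\colon b\ne a,\ \mu_b(x)>\tau\}$. We obtain
\begin{equation}\label{split}
0\le\sigma^2(t)\le1+Z_1+|Z_2|+|Z_3|,
\end{equation}
where
\begin{gather*}
Z_1:=\sum_{(b,x)\in\Lambda}\mu_b(x)w_b(x),\qquad
Z_2:=\sum_{b\ne a}\ \sum_{x\colon\mu_b(x)\le\tau}\mu_b(x)\big(w_b(x)-1\big),\\
Z_3:=\sum_{u\in L^a\cap U}\Psi(u).
\end{gather*}

\smallskip
{\it Step 5: estimates of the three terms.}
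We have $|\Lambda|\le D/\tau=2^m/B$. By \eqref{gram}, the principal submatrix of $\Gamma$ indexed by $\Lambda$ has operator norm at most $B^{-1}+|\Lambda|2^{-m}\le2/B$. Since $|t|=1$, this gives $\sum_{(b,x)\in\Lambda}\mu_b(x)\le2/B$. By \eqref{w_law}, $\|w_b(x)\|_{q/2}=s^{1-2/q}$. Hence
\begin{equation}\label{Z1}
\|Z_1\|_{q/2}\le2B^{-1}s^{1-2/q}.
\end{equation}

To estimate $Z_2$, we check that $\bbE w_b(x)w_b(x')\le1$ for $x\ne x'$. If $x_c\ne x_c'$ for some $c\ne b$, then the pair $(\ell_b(x),\ell_b(x'))$ is uniform on $G^2$ and independent of $L_b$, so the expectation equals $1$. Otherwise $\ell_b(x)=\ell_b(x')$ and $x_b\ne x_b'$, and the expectation equals
$$
s\,\bbP\{x_b+x_b'\in L_b^\perp\}=s\,\frac{2^m/s-1}{2^m-1}\le1.
$$
Thus for a fixed $b$ the mean zero variables $w_b(x)-1$ have non-positive covariances, and their variances are less than $s$. So each inner sum in $Z_2$ has second moment at most $s\tau$, and
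\begin{equation}\label{Z2}
\|Z_2\|_2\le D\sqrt{DBs}\;2^{-m/2},\qquad\|Z_2\|_\infty\le Ds.
\end{equation}

We turn to $Z_3$. For a fixed $u\in U$,
$$
\Psi(u)^2=\sum_{x,y\in\cX}z(x)z(x+u)z(x+y)z(x+y+u)(-1)^{\beta(u,y)},
$$
where $\beta(u,y)$ is the second difference of $\psi$:
$$
\beta(u,y)=\sum_{b<c}\big(u_b\cdot A_{bc}y_c+y_b\cdot A_{bc}u_c\big).
$$
The mean of $(-1)^{\beta(u,y)}$ equals $1$ if $u_by_c^{\mathsf T}=y_bu_c^{\mathsf T}$ for all $b\ne c$, and equals $0$ otherwise. Suppose that these equalities hold. If $u_c=0$, then taking $b$ with $u_b\ne0$ we get $y_c=0$. If $u_b\ne0$ and $u_c\ne0$, then either $y_b=y_c=0$ or $(y_b,y_c)=(u_b,u_c)$, because over $\bbF_2$ a matrix of rank one determines both of its factors. As $u$ has at least two non-zero components, it follows that $y\in\{0,u\}$. Therefore
$$
\sum_{u\in U}\bbE\Psi(u)^2=2\sum_{u\in U}\sum_xz(x)^2z(x+u)^2\le2.
$$
The subspace $L^a$ has $s^{D-1}$ elements and is independent of $\psi$. It contains a given $u\ne0$ with probability at most $(s-1)/(2^m-1)\le s2^{-m}$. By the Cauchy--Schwarz inequality,
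\begin{equation}\label{Z3}
\begin{gathered}
\bbE Z_3^2\le s^{D-1}\sum_{u\in U}\bbP\{u\in L^a\}\,\bbE\Psi(u)^2\le2s^D2^{-m},\\
\|Z_3\|_\infty\le s^{D-1}.
\end{gathered}
\end{equation}

Put $Z:=|Z_2|+|Z_3|$. By \eqref{Z2} and \eqref{Z3}, we have $\|Z\|_\infty\le M$ and $\|Z\|_1\le M2^{-m/2}$. Hence
$$
\|Z\|_{q/2}\le\|Z\|_\infty^{1-2/q}\|Z\|_1^{2/q}\le M2^{-m/q}.
$$
Together with \eqref{split} and \eqref{Z1}, this proves \eqref{kappa}.
\end{proof}

\subsection{Conditions that do not imply rigidity}

It remains to choose the parameters in Proposition~\ref{prop_basic}.

\begin{lemma}\label{lem_block}
Let $1\le p<2$, let $\omega\colon[2,p')\to[1,\infty)$ be non-decreasing and unbounded, and let $0<\eps\le1/2$. Then there is a finite conditionally Rademacher system $F$ on a finite probability space that is $\eps$-approximable in $L_p$ and satisfies
$$
\kappa_q(F)\le3\omega(q)^2,\qquad2\le q<p'.
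$$
\end{lemma}

\begin{proof}
Take $q_0<p'$ with $\omega(q_0)^2\ge8\eps^{-3}$. Let $s$ be a power of two so large that
$$
8\eps^{-3}s^{2/p'-2/q_0}\le1\qquad\text{and}\qquad\eps^3s^{2/p-1}\ge2.
$$
Let $B$ be the largest power of two not exceeding $\eps^3s^{2/p-1}/2$, and let $D:=\lceil B/\eps\rceil$. Then $B/D\le\eps$ and $2\le D\le\eps^2s^{2/p-1}$. By (a) and \eqref{err_p}, the system from Proposition~\ref{prop_basic} is $\eps$-approximable in $L_p$ for every admissible $m$.

The second term in \eqref{kappa} is at most $8\eps^{-3}s^{2/p'-2/q}$. This does not exceed $1$ for $q\le q_0$, and it does not exceed $8\eps^{-3}\le\omega(q)^2$ for $q_0\le q<p'$.

The number $M$ is now fixed. Take $q_1<p'$ with $\omega(q_1)^2\ge M$, and then take $m$ so large that $M2^{-m/q_1}\le1$. The third term in \eqref{kappa} does not exceed $1$ for $q\le q_1$, and it does not exceed $M\le\omega(q)^2$ for $q\ge q_1$. So each of the three terms is at most $\omega(q)^2$.
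\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}\,(ii)]
Apply Lemma~\ref{lem_block} with $\eps=2^{-j}$, $j=1,2,\dots$, and then Lemma~\ref{lem_glue}. The resulting sign system is well approximable in $L_p$, and $K_q(F)\le\omega(q)\sqrt{3q}$ for $2\le q<p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_sharp}]
The lower estimate follows from Proposition~\ref{prop_lower}. The width of a sign system never exceeds $1$, so it remains to obtain the bound $4\sqrt{p'}/(K\sqrt\gamma)$.

Put $\kappa:=K^2/p'\ge4$. Choose powers of two $s\ge2$ and $B\ge1$ such that
$$
4\kappa^{-1}s^{2/p-1}\le B\le8\kappa^{-1}s^{2/p-1}.
$$
Let $D:=\lceil B/\gamma\rceil\le2B/\gamma$, and take $m$ so large that $M2^{-m/p'}\le1$. Since $1-2/p'=2/p-1$, estimates \eqref{khin} and \eqref{kappa} give $K_{p'}(F)^2\le p'(2+\kappa/2)\le K^2$. By (a) and \eqref{err_p},
\[
d_{\gamma|F|}(F,L_p)^2\le Ds^{1-2/p}\le\frac{16}{\gamma\kappa}=\frac{16p'}{\gamma K^2}.\qedhere
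\]
\end{proof}

To gain a power of $N$ we truncate the expansion of a tensor power. This device is known from the study of matrix rigidity \cite{Alm,Kiv}, and it is applied to widths in \cite[\S3.1]{M26}.

\begin{proof}[Proof of Theorem~\ref{th_power}]
Apply Lemma~\ref{lem_block} with $\eps:=(32q)^{-2}$ and with a function $\omega$ equal to $1$ on $[2,q]$. We get a sign system $F_0$ of $N_0$ functions with $K_q(F_0)^2\le4q$, and decompositions $f_k=v_k+u_k$ in which $\|u_k\|_p\le\eps$ and the $v_k$ span a space of dimension at most $\eps N_0$. This space is non-zero, so $N_0\ge1/\eps$.

Let $F_0^{\otimes j}$ be the sign system of all $N_0^j$ products $f_{k_1}\otimes\dots\otimes f_{k_j}$ on the $j$-th power of the probability space. For any two systems, Fubini's theorem and the triangle inequality in $L_{q/2}$ give
$$
\Big\|\sum_{k,l}t_{kl}f_k\otimes f_l'\Big\|_q\le K_q(F)\Big\|\Big(\sum_k\Big|\sum_lt_{kl}f_l'\Big|^2\Big)^{1/2}\Big\|_q\le K_q(F)K_q(F')|t|.
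$$
Hence $K_q(F_0^{\otimes j})^2\le(4q)^j$.

Substitute $f_k=v_k+u_k$ and expand each product into $2^j$ terms. The terms with at least $j/2$ factors $v$, taken over all the products, span a space of dimension at most $2^j\eps^{j/2}N_0^j$. Since $\|v_k\|_p\le2$, the other terms of a given product have total $L_p$-norm at most $2^j(2\eps)^{j/2}\le2^{-j}$. Put $R:=N_0/(8q)>2$. Then $2\sqrt\eps N_0=R/2$, and so
$$
d_{(R/2)^j}(F_0^{\otimes j},L_p)\le2^{-j}.
$$

Now use Theorem~\ref{th_B} with $\eta$ defined by $N_0^\eta=2$. It gives a subsystem of $F_0^{\otimes j}$ with at least $\lfloor R^j\rfloor$ elements whose $S_q$-constant is bounded independently of $j$. Given $N$, take the least $j\ge1$ with $R^j\ge N$, and let $F$ consist of any $N$ functions of this subsystem. Define $\delta\in(0,1)$ by $R^\delta=2$. Since $N\le R^j\le RN$, we have $(R/2)^j\le RN^{1-\delta}$ and $2^{-j}\le N^{-\delta}$.
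\end{proof}

Theorem~\ref{th_A} says that $S_q$-systems are rigid in $L_{q'}$. Among Orlicz spaces with the $\Delta_2$-condition, this space cannot be enlarged at all.

\begin{cor}\label{cor_orlicz}
Let $2<q<\infty$ and let $\Phi$ be an Orlicz function that satisfies the $\Delta_2$-condition at infinity. If $L_\Phi\not\subset L_{q'}$, then some sign $S_q$-system is well approximable in $L_\Phi$. Consequently, all uniformly bounded $S_q$-systems are rigid in $L_\Phi$ if and only if $L_\Phi\subset L_{q'}$.
\end{cor}

\begin{proof}
The fundamental function of $L_\Phi$ is $\phi(t)=1/\Phi^{-1}(1/t)$. If $\phi(t)\ge ct^{1/q'}$ for small $t$, then $\Phi(u)\ge(cu)^{q'}$ for large $u$, and $L_\Phi\subset L_{q'}$. So our assumption gives $\varliminf_{t\to0}\phi(t)t^{-1/q'}=0$. Since $\phi$ increases, the same is true along the points $t=1/s$, where $s$ is a power of two.

By the $\Delta_2$-condition, there are $C,\alpha>0$ with $\phi(\tau t)\le C\tau^\alpha\phi(t)$ for $0<\tau,t\le1$. In Proposition~\ref{prop_basic} we have
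$$
|f_k-v_k|\le\sqrt{Ds}\,\sum_{i\ge0}\chi_{\{|f_k-v_k|>i\sqrt{Ds}\}},
$$
and so \eqref{err_tail} gives $\|f_k-v_k\|_{L_\Phi}\le C(\Phi)\sqrt{Ds}\,\phi(1/s)$.

Given $0<\eps\le1/2$, take a power of two $B$ with $2s^{1-2/q}\le B\le4s^{1-2/q}$, and put $D:=\lceil B/\eps\rceil$. Then
$$
\|f_k-v_k\|_{L_\Phi}\le C(\Phi)\sqrt{8/\eps}\;s^{1/q'}\phi(1/s),
$$
which is at most $\eps$ for a suitable $s$. For large $m$ we also have $\kappa_q(F)\le3$. The first assertion now follows from Lemma~\ref{lem_glue}, and the second from the first and Theorem~\ref{th_A}.
\end{proof}

\begin{remark}
It is asked in \cite{M26} whether the Rademacher chaos is rigid in $L_1$. By Bonami's inequality \cite{Bon}, the chaos of order $d$ has $K_q\le(q-1)^{d/2}$. Theorem~\ref{th_main} shows that for $d\ge2$ rigidity cannot be derived from this inequality and uniform boundedness alone. It does not decide the question for the chaos itself.
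\end{remark}

Our examples are not sets of characters, and they are not $4$-wise independent. We do not know whether either kind of additional structure changes the answer.

\begin{probl}
Is there $q<\infty$ such that every $\Lambda(q)$-set of Walsh functions is rigid in $L_1$?
\end{probl}

\begin{probl}
Is there an integer $k$ such that every $k$-wise independent sequence of symmetric signs is rigid in $L_1$?
\end{probl}

\end{document}
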